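\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand*{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand*{\ptens}[1]{\mathbin{\widehat\otimes}_{#1}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\cA}{\mathscr{A}}
\newcommand*{\cO}{\mathcal{O}}
\newcommand*{\fr}[1]{\mathfrak{#1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Av}{Av}

\title[Analytic functionals and the Poincar\'e lemma]{Completions of algebras of analytic functionals and the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aristov [arXiv:2503.02474] proved that, for a connected complex Lie group $G$, the Arens--Michael envelope of the algebra of analytic functionals, its envelope in the class of Banach PI-algebras, and a family of completions between the two are homological epimorphisms. We give a short proof of these results. The trivial module is resolved by the dual of the holomorphic de Rham complex of a homogeneous space $G/L\cong\CC^n$, and the homotopy operator of the Poincar\'e lemma is shown to extend to each of the completions.
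\end{abstract}

\maketitle

\section{Introduction}

Taylor's work on functional calculus \cite{T2} raised the problem of deciding when the passage from an algebra to its Arens--Michael envelope preserves the homology of modules, that is, when the envelope is a homological epimorphism. For the enveloping algebra of a finite-dimensional complex Lie algebra, this happens exactly in the solvable case. Pirkovskii proved necessity \cite{Pi4}. Sufficiency was proved by Aristov \cite{Ar_smhe}, after partial results that include \cite{Pir_stbflat} and \cite{ArAMN}.

The algebra $\cA(G)$ of analytic functionals behaves better. By the main theorem of \cite{Ar25}, \emph{for every connected complex Lie group $G$, the Arens--Michael envelope $\cA(G)\to\widehat\cA(G)$ and the Banach PI-envelope $\cA(G)\to\widehat\cA(G)^{\mathrm{PI}}$ are homological epimorphisms}. Our purpose is to prove this theorem (Theorem~\ref{main}) and its extension to intermediate completions (Corollary~\ref{maxweight}) by a direct argument.

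\subsection*{Smash products}
The proof in \cite{Ar25} rests on a series of earlier papers. The structure of the linearizer \cite{Ar_lin} is used to pass to a linear group. Asymptotic formulas for length functions \cite{ArAnF,ArLfd} then give decompositions of $\cA(G)$ and its completions into iterated analytic smash products \cite{Ar_smash}. The solvable factors are attached one at a time by the method of \cite{Ar_smhe}, which depends on the theory of relative homological epimorphisms and relatively quasi-free algebras \cite{Pir_qfree}. The reductive factor requires a further theorem on relative homological triviality. None of these results is used below.

\subsection*{The de Rham complex}
Let $L$ be the complex integral subgroup generated by a maximal compact subgroup $K$ of $G$. Averaging over $K$ shows that the duals of the spaces of holomorphic forms on $X=G/L$ are projective $\cA(G)$-modules. Since $X\cong\CC^n$, the radial homotopy operator $h$ of the Poincar\'e lemma shows that they resolve the trivial module. Extending scalars to one of our completions amounts to imposing a growth condition on forms. So the theorem reduces to one estimate: in suitable coordinates, $h$ preserves that growth condition (Proposition~\ref{poincare}). The estimate requires no description of the completion and no asymptotic formula for the weight.

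Besides basic facts on $\cA(G)$, we quote only textbook results on Lie groups and Lie algebras, and the Nullstellensatz for finitely generated PI-algebras.

\subsection*{Sources of the method}
The closest earlier argument is Pirkovskii's \cite[\S\S\,2--4]{Pir_stbflat}. Developing an idea of Taylor, he reduced the problem for $U(\fr g)$ to the trivial module and then to a contraction of a de Rham complex. Lemma~\ref{hopf} is his reduction. Meyer \cite{Me04} used a de Rham complex in a similar way for groups of polynomial growth, and resolutions by forms on $G/K$ are classical \cite{HM62}. The seminorms attached to weights are due to Akbarov \cite{Ak08}. The estimate \eqref{ballbox} is a case of Guivarc'h's \cite{Gu73}. Coordinates built from a Cartan subalgebra, and their control by a faithful representation, come from the work of Cornulier \cite{Co08} and Aristov \cite{ArAnF,ArLfd}. The PI criterion in Lemma~\ref{banach} is Aristov's \cite{ArPiLie}, and our proof of it follows the same outline. We prove these auxiliary statements in the form needed here. The new step is to combine them on $G/L$, which handles the solvable, reductive and non-linear parts of $G$ together.

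\section{Preliminary definitions and notation}

Throughout, $G$ is a connected complex Lie group with Lie algebra $\fr g$. Algebras are unital, and $\ptn$ is the completed projective tensor product. Finite-dimensional spaces carry fixed Hermitian norms. The letter $C$ denotes constants that may change from line to line.

\subsection*{Analytic functionals}
The strong dual $\cA(G)$ of the Fr\'echet space $\cO(G)$ is a Hopf $\ptn$-algebra (see \cite[\S\,8]{Pir_stbflat}). On point evaluations, its operations are
$$
\delta_g\delta_{g'}=\delta_{gg'},\qquad \Delta\delta_g=\delta_g\otimes\delta_g,\qquad S\delta_g=\delta_{g^{-1}},\qquad \varepsilon(\delta_g)=1.
$$
As $\cO(G)$ is reflexive, every continuous functional on $\cA(G)$ is given by a holomorphic function. In particular, the $\delta_g$ span a dense subspace.

\subsection*{Submultiplicative weights}
By a \emph{weight} we mean a locally bounded function $\omega\colon G\to[1,\infty)$ with $\omega(gg')\le\omega(g)\omega(g')$. It defines a continuous seminorm
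$$
\|\mu\|_\omega=\sup\{|\langle\mu,f\rangle|:\ f\in\cO(G),\ |f|\le\omega\}
$$
on $\cA(G)$, and $\|\delta_g\|_\omega\le\omega(g)$. By the Hahn--Banach theorem, every continuous seminorm $p$ on $\cA(G)$ satisfies
\begin{equation}\label{test}
p(\delta_g)\le C\omega(g)\ \text{ for all } g\quad\Longrightarrow\quad p\le C\|\cdot\|_\omega.
\end{equation}
Applying \eqref{test} to each factor of a product in turn shows that $\|\cdot\|_\omega$ is submultiplicative. It also shows that $\|\cdot\|_\omega$ is the Minkowski functional used in \cite{Ak08,Ar25}.

\subsection*{Radicals}
Let $\fr r$ be the solvable radical of $\fr g$ and $\fr n=[\fr g,\fr r]$ its \emph{nilpotent radical}. The ideal $\fr n$ is nilpotent and annihilates every finite-dimensional simple $\fr g$-module \cite[\S\,1.7]{Dix}. Hence it acts by nilpotent operators on every finite-dimensional module.

Let $\fr e$ be the span of all $x\in\fr r$ that are generalized eigenvectors, with non-zero eigenvalue, of some $\ad y$, $y\in\fr g$. This subspace is $\Ad G$-invariant, so it is an ideal, and $\fr e\subset\fr n$. It is the smallest ideal in $\fr r$ such that $\fr g$ acts on the quotient of $\fr r$ by nilpotent operators. We call it the \emph{exponential radical} of $\fr g$.

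The \emph{linearizer} $\Lambda$ is the common kernel of the finite-dimensional holomorphic representations of $G$. A group is \emph{linear} if it has a faithful representation of this kind.

\subsection*{Completions}
Fix an ideal $\fr m$ of $\fr g$ with $\fr e\subset\fr m\subset\fr n$. For a quotient Lie group $G'$ of $G$, let $W_{\fr m}(G')$ be the set of weights on $G'$ for which there are $C$ and $k$ with
$$
\omega(\exp x)\le C(1+\|x\|)^k\qquad(x\in\fr m).
$$
Choosing a linear section, one sees that $x$ may equally well range over the image of $\fr m$ in the Lie algebra of $G'$. The set $W_{\fr m}(G')$ contains the constants $\ge1$. It is closed under products and under replacing $\omega(g)$ by $\omega(g^{-1})$.

Let $\cA_{\fr m}(G')$ be the completion of $\cA(G')$ for the seminorms $\|\cdot\|_\omega$, $\omega\in W_{\fr m}(G')$. By \eqref{test}, applied with the weights $\omega^2$, $g\mapsto\omega(g^{-1})$ and $1$, the maps $\Delta$, $S$ and $\varepsilon$ extend to this completion. Thus $\cA(G)\to\cA_{\fr m}(G')$ is a homomorphism of Hopf $\ptn$-algebras with dense range.

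\subsection*{Envelopes}
The \emph{Arens--Michael envelope} $\widehat\cA(G)$ is the completion of $\cA(G)$ for all continuous submultiplicative seminorms. To obtain $\widehat\cA(G)^{\mathrm{PI}}$, one keeps only those seminorms whose associated Banach algebra satisfies a polynomial identity.

\subsection*{Homological epimorphisms}
We use the homological algebra of $\ptn$-modules, as in \cite[\S\,1]{Pir_stbflat}. A complex is \emph{admissible} if it has a continuous linear contracting homotopy. Projective modules are the retracts of free modules $A\ptn Y$, and resolutions are required to be admissible. A homomorphism $A\to B$ is a \emph{homological epimorphism} if $0\leftarrow B\leftarrow B\ptens{A}Q_\bullet$ is admissible for some projective resolution $Q_\bullet$ of the left $A$-module $B$.

\begin{lm}\label{hopf}
Let $A\to B$ be a homomorphism of Hopf $\ptn$-algebras with dense range, and let $P_\bullet$ be a projective resolution of the trivial left $A$-module $\CC$. If $0\leftarrow\CC\leftarrow B\ptens{A}P_\bullet$ is admissible, then $A\to B$ is a homological epimorphism.
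\end{lm}

\begin{proof}
We use Sweedler's notation. With the diagonal action of $A$, the complex $Q_\bullet=P_\bullet\ptn B$ is a resolution of $B$. It is projective, because the map $a\otimes y\otimes c\mapsto a_{(1)}\otimes y\otimes a_{(2)}c$ is an isomorphism from the free module $A\ptn(Y\ptn B)$ onto the diagonal module $(A\ptn Y)\ptn B$. Its inverse is obtained by replacing $a_{(2)}$ with $S(a_{(2)})$.

Likewise, the formulas
$$
b\otimes x\otimes c\mapsto b_{(1)}\otimes x\otimes b_{(2)}c,\qquad
b\otimes x\otimes c\mapsto b_{(1)}\otimes x\otimes S(b_{(2)})c
$$
respect the relations defining $\ptens{A}$. They give mutually inverse isomorphisms between the complexes $B\ptens{A}Q_\bullet$ and $(B\ptens{A}P_\bullet)\ptn B$, compatible with the augmentations to $B$. The second augmented complex is admissible by hypothesis.
\end{proof}

\section{Homological epimorphisms: statement of the main results}

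The following is \cite[Theorem 3.1]{Ar25}.

\begin{thm}\label{main}
For every connected complex Lie group $G$, the homomorphisms
$$
\cA(G)\to\widehat\cA(G)\quad\text{and}\quad\cA(G)\to\widehat\cA(G)^{\mathrm{PI}}
$$
are homological epimorphisms.
\end{thm}

We derive it from a theorem on weighted completions, proved in \S\,\ref{s:general}, and an identification of the two envelopes, proved in \S\,\ref{s:env}.

\begin{thm}\label{general}
Let $\fr m$ be an ideal of $\fr g$ with $\fr e\subset\fr m\subset\fr n$, and let $G_0$ be either $G$ or $G/\Lambda$. Then $\cA(G)\to\cA_{\fr m}(G_0)$ is a homological epimorphism.
\end{thm}

\begin{pr}\label{envelopes}
As completions of $\cA(G)$, we have $\widehat\cA(G)=\cA_{\fr e}(G)$ and $\widehat\cA(G)^{\mathrm{PI}}=\cA_{\fr n}(G)$.
\end{pr}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $G_0=G$, and $\fr m=\fr e$ or $\fr m=\fr n$, in Theorem~\ref{general}.
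\end{proof}

Theorem~\ref{general} also contains the more general \cite[Theorem 3.2]{Ar25}, whose terminology we now recall. Let $N\subset G/\Lambda$ be the integral subgroup corresponding to the nilpotent radical. Let $E\subset N$ be the exponential radical of $G/\Lambda$; we only need that the quotient by $E$ is locally a direct product of a nilpotent and a semisimple group. A weight has \emph{exponential distortion} on a subgroup $N'$ if on $N'$ it is bounded by a polynomial in the word length of $N'$. Such a weight $\omega_{\max}$ is \emph{maximal} if every other one is bounded by some $C\omega_{\max}^n$. Finally, $\cA_{\omega^\infty}$ denotes the completion for the seminorms $\|\cdot\|_{\omega^n}$, $n\in\mathbb N$.

\begin{co}\label{maxweight}
Let $N'$ be a normal integral subgroup of $G/\Lambda$ with $E\subset N'\subset N$, and let $\omega_{\max}$ be a maximal weight with exponential distortion on $N'$. Then $\cA(G)\to\cA_{\omega_{\max}^\infty}(G/\Lambda)$ is a homological epimorphism.
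\end{co}

\begin{proof}
Let $\fr m$ be the preimage in $\fr n$ of the Lie algebra $\fr n'$ of $N'$. It maps onto $\fr n'$, and it contains $\fr e$ by the stated property of $E$. A faithful representation of $G/\Lambda$ identifies $N'$ with a unipotent group. In such a group, $\|x\|$ and the word length of $\exp x$ are bounded by polynomials in each other (apply \eqref{ballbox} below to a free nilpotent cover). So $W_{\fr m}(G/\Lambda)$ is the set of weights with exponential distortion on $N'$, and the weights $C\omega_{\max}^n$ are cofinal in it. Hence $\cA_{\omega_{\max}^\infty}(G/\Lambda)=\cA_{\fr m}(G/\Lambda)$.
\end{proof}

\section{Proof of the theorem on weighted completions}\label{s:general}

We fix $\fr m$ and write $W$ for $W_{\fr m}$. The proof of Theorem~\ref{general} has three steps:
\begin{itemize}
\item the construction of the homogeneous space $X$;
\item the Poincar\'e lemma on $X$, with control of growth;
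\item the passage from forms to modules.
\end{itemize}

\subsection*{The homogeneous space}
We use two standard theorems.
\begin{enumerate}
\item Every compact subgroup of a connected Lie group $G$ lies in a maximal compact subgroup $K$. This subgroup is connected, and $G/K$ is diffeomorphic to a Euclidean space \cite[Chapter 14]{HiNe}.
\item If $R$ is a simply connected solvable complex Lie group and $L_1$ is the complexification of a compact connected group, then every complex semidirect product $R\rtimes L_1$ is linear \cite[Theorem 16.3.7]{HiNe}.
\end{enumerate}
The differential of a homomorphism $\pi$ will also be denoted by $\pi$.

\begin{lm}\label{structure}
There are a compact connected subgroup $K\subset G$, a linear group $G_1=R\rtimes L_1$ and a surjective holomorphic homomorphism $\pi\colon G\to G_1$ such that

\emph{(A)} $R$ is simply connected, and its Lie algebra $\fr r_1$ satisfies $\pi(\fr n)\subset\fr r_1\subset\pi(\fr r)$;

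\emph{(B)} $L=\pi^{-1}(L_1)$ is connected, with Lie algebra $\fr l=\fr k+i\fr k$, where $\fr k$ is the Lie algebra of $K$.
\end{lm}

\begin{proof}
A compact real form of a Levi subalgebra generates a compact subgroup. Let $K$ be a maximal compact subgroup containing it, and put $\fr l=\fr k+i\fr k$. Then $\fr g=\fr r+\fr l$. Since $K$ is compact, $\fr g$ is a semisimple $\fr l$-module. The ideal $\fr z=\fr l\cap\fr n$ of $\fr l$ acts on this module by nilpotent operators, hence by zero, by Engel's theorem. Thus $\fr z$ is central in $\fr g$.

Choose a subspace $\fr b$ with $\fr n\subset\fr b\subset\fr r$, $\fr b+\fr l=\fr g$ and $\fr b\cap\fr l=\fr z$. It is an ideal, because $[\fr g,\fr r]=\fr n$. Let $R$ be the simply connected group with Lie algebra $\fr r_1=\fr b/\fr z$. Let $L_1\subset\mathrm{GL}(\fr g)$ be the integral subgroup with Lie algebra $\ad\fr l$, that is, the complexification of $\Ad K$. It acts on $\fr r_1$, hence on $R$, and $G_1=R\rtimes L_1$ is linear by~(2).

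The formula $b+y\mapsto(b+\fr z,\ad y)$, for $b\in\fr b$ and $y\in\fr l$, defines a homomorphism of $\fr g$ onto the Lie algebra of $G_1$. Integrate it to the universal cover $\widetilde G$. On the integral subgroup of $\widetilde G$ corresponding to $\fr l$, the resulting homomorphism is $\Ad$. The kernel of $\widetilde G\to G$ lies in that subgroup, because the preimage of $K$ is connected by~(1). Being central, this kernel is mapped to $1$. We obtain $\pi\colon G\to G_1$ satisfying~(A).

The closed subgroup $L=\pi^{-1}(L_1)$ has Lie algebra $\fr l$. It is connected because $G/L\cong R$ is simply connected.
\end{proof}

As $G_1$ is linear, $\pi$ factors through $G/\Lambda$. So we have quotient maps $G\to G_0\to G_1$. Put
$$
X=G/L=G_1/L_1,
$$
with base point $o$. Let $\Omega^k$ be the Fr\'echet space of holomorphic $k$-forms on $X$, and let $V_k=\bigwedge^kT_o^*X$. For $\alpha\in\Omega^k$ set
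$$
f_\alpha(g)=(g^*\alpha)_o\in V_k,\qquad |\alpha|(g)=\|f_\alpha(g)\|\qquad(g\in G).
$$
These functions depend only on $\pi(g)$, so we may regard them as functions on any of $G$, $G_0$ and $G_1$. In a left-invariant frame, $f_\alpha$ is the pull-back of $\alpha$ to the group.

\subsection*{The Poincar\'e lemma with growth}
The estimate at the centre of the proof is the following.

\begin{pr}\label{poincare}
There are continuous linear maps $h\colon\Omega^k\to\Omega^{k-1}$, $k\ge1$, such that
$$
dh+hd=1\ \text{ on }\Omega^k\ (k\ge1),\qquad hdf=f-f(o)\ \text{ for } f\in\Omega^0.
$$
They can be chosen so that for each $\omega\in W(G_1)$ there is $\omega'\in W(G_1)$ with
\begin{equation}\label{growth}
|\alpha|\le\omega\quad\Longrightarrow\quad|h\alpha|\le\omega'.
\end{equation}
\end{pr}

We need a lemma on nilpotent groups.

\begin{lm}\label{nilp}
Let $\phi\colon H\to Q$ be a surjective homomorphism of simply connected nilpotent complex Lie groups, with Lie algebras $\fr h$ and $\fr q$. Then $\phi$ has a linear section $\sigma\colon\fr q\to\fr h$ with the following property. For every weight $\omega$ on $H$ there is a weight $\omega_Q$ on $Q$ such that
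$$
\omega(\exp t\sigma y)\le\omega_Q(\exp y)\qquad(y\in\fr q,\ t\in\CC,\ |t|\le2).
$$
\end{lm}

\begin{proof}
We may replace $\fr h$ by a free nilpotent algebra mapping onto it, since sections can be pushed forward and weights pulled back. So assume that $\fr h=\fr h_1\oplus\dots\oplus\fr h_c$ is graded and generated by $\fr h_1$. For $s>0$, let $\gamma_s$ be the automorphism that multiplies $\fr h_j$ by $s^j$. Put
$$
|x|=\max_j\|x_j\|^{1/j},\qquad T=\exp\{x\in\fr h_1:\|x\|\le1\},
$$
so that $|\gamma_sx|=s|x|$. There is an integer $C$ such that, for all $n\ge1$,
\begin{equation}\label{ballbox}
\exp x\in T^n\ \Rightarrow\ |x|\le Cn,\qquad\quad |x|\le n\ \Rightarrow\ \exp x\in T^{Cn}.
\end{equation}
Indeed, $\gamma_{1/n}(T^n)$ lies in the closed unit ball of the left-invariant Riemannian metric. This ball is compact, which gives the first implication. Next, $T$ is compact, symmetric and generates $H$, so by Baire's theorem every compact set lies in a power of $T$. In particular, $\{\exp x:|x|\le1\}\subset T^C$. Applying $\gamma_n$ and using $\gamma_n(T)\subset T^n$ gives the second implication.

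The map $\phi$ sends each term of the lower central series of $\fr h$ onto the corresponding term for $\fr q$. Choose a linear section $\sigma$ that respects these filtrations. Then $\sigma\phi(\fr h_j)\subset\bigoplus_{i\ge j}\fr h_i$. Hence $|x|\le n$ implies $|t\sigma\phi x|\le Cn$ whenever $n\ge1$ and $|t|\le2$.

Let $\ell$ be the word length on $Q$ defined by $\phi(T)$; it is locally bounded. Given $y\in\fr q$, put $n=1+\ell(\exp y)$ and lift $\exp y$ to an element $\exp x\in T^n$. Then $y=\phi x$. By \eqref{ballbox} and the previous paragraph, $\exp t\sigma y\in T^{Cn}$, with $C$ independent of $y$ and $t$. So we can take $\omega_Q=(\sup_T\omega)^{C(1+\ell)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{poincare}]
(1)~\emph{Coordinates.} Put $\fr m_1=\pi(\fr m)\subset\fr r_1$. Since $R$ is simply connected and solvable and $\fr m_1$ is a nilpotent ideal, $\exp$ maps $\fr m_1$ biholomorphically onto a closed subgroup $M$, normal in $G_1$, and $Q=R/M$ is simply connected.

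The Lie algebra $\fr q=\fr r_1/\fr m_1$ is a subquotient of the $\fr g$-module $\fr r/\fr e$, so $\fr g$ acts on it by nilpotent operators. Therefore $\fr q$ is nilpotent. Moreover, $\fr l$ acts on $\fr q$ semisimply, and hence trivially. Thus
$$
G_1/M=Q\times L_1.
$$
A Cartan subalgebra $\fr h$ of $\fr r_1$ is nilpotent and maps onto $\fr q$. Let $\sigma\colon\fr q\to\fr h$ be the section given by Lemma~\ref{nilp}. Every $g\in G_1$ can be written uniquely as
$$
g=\exp(u)\exp(\sigma y)\,l\qquad(u\in\fr m_1,\ y\in\fr q,\ l\in L_1).
$$
Here $(\exp y,l)$ is the image of $g$ in $Q\times L_1$, and $u$, $y$, $l$ depend holomorphically on $g$. In particular, $(u,y)$ are global coordinates on $X$.

Define a holomorphic map $\Phi\colon G_1\times\CC\to G_1$ by
$$
\Phi(g,t)=\exp(tu)\exp(t\sigma y)\,l.
$$
It covers the radial contraction $\Phi_X\colon((u,y),t)\mapsto(tu,ty)$ of $X$. The usual operator
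$$
h\alpha=\int_0^1(\iota_{\partial/\partial t}\Phi_X^*\alpha)|_{X\times\{t\}}\,dt
$$
is continuous and satisfies the two homotopy identities. It remains to prove \eqref{growth}.

(2)~\emph{The size of $\Phi$.} Call a non-negative function on $G_1$ \emph{tame} if it is bounded by a member of $W(G_1)$. Sums and products of tame functions are tame. We claim that for every $\omega\in W(G_1)$ the function
\begin{equation}\label{size}
g\mapsto\sup_{|t|\le2}\omega(\Phi(g,t))
\end{equation}
is tame.

The maps $g\mapsto l$ and $g\mapsto\exp y\in Q$ are homomorphisms that are trivial on $M$. Weights pulled back along them therefore belong to $W(G_1)$. Using Lemma~\ref{nilp} for the last of the following three functions, we see that
$$
\omega(l),\qquad\omega(l^{-1}),\qquad\sup_{|t|\le2}\omega(\exp t\sigma y)
$$
are tame. Since $\exp u=g\,l^{-1}\exp(-\sigma y)$, the function $\omega(\exp u)$ is tame too.

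Now take a faithful representation $\rho$ of $G_1$ and put
$$
\nu(g)=\max\{\|\rho(g)\|,\|\rho(g)^{-1}\|\}.
$$
The matrices $d\rho(u)$, $u\in\fr m_1$, are nilpotent. It follows that $\nu\in W(G_1)$, and that $d\rho(u)=\log\rho(\exp u)$ is a fixed polynomial in $\rho(\exp u)$. We have just shown that $\nu(\exp u)$ is tame, and $d\rho$ is injective, so $\|u\|$ is tame. By the definition of $W(G_1)$, so is $\sup_{|t|\le2}\omega(\exp tu)$. Submultiplicativity of $\omega$ now proves the claim.

(3)~\emph{The derivative of $\Phi$.} Let $\omega_1\in W(G_1)$ bound \eqref{size} for the weight $\nu$. Fix $g\in G_1$, $t\in[0,1]$, and a tangent vector $(\xi,\tau)$ of norm at most $1$ at $(g,t)$, written in the left-invariant frame. Let $\eta$ be its image under $d\Phi$, again in the left-invariant frame. The holomorphic matrix function
$$
z\mapsto\rho\bigl(\Phi(g\exp z\xi,\ t+z\tau)\bigr)
$$
is bounded by $C\omega_1(g)$ on the disc $|z|\le1$. Its derivative at $0$ is $\rho(\Phi(g,t))\,d\rho(\eta)$. Cauchy's inequality and the bound $\|\rho(\Phi(g,t))^{-1}\|\le\omega_1(g)$ give $\|\eta\|\le C\omega_1(g)^2$.

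Consequently, if $\alpha\in\Omega^k$ and $|\alpha|\le\omega$, then
$$
|h\alpha|(g)\le C\,\omega_1(g)^{2k}\sup_{0\le t\le1}\omega(\Phi(g,t)).
$$
The right-hand side is tame and does not depend on $\alpha$. Since $k\le\dim X$, this proves \eqref{growth}.
\end{proof}

\subsection*{End of the proof}
Write $A=\cA(G)$ and $B=\cA_{\fr m}(G_0)$, and let $P_k$ be the strong dual of $\Omega^k$. Primes on operators denote transposes.

\begin{proof}[Proof of Theorem~\ref{general}]
(1)~\emph{The resolution.} The map $\alpha\mapsto f_\alpha$ identifies $\Omega^k$ with the closed subspace of $\cO(G)\otimes V_k$ defined by
$$
f(gl)=l^*f(g)\qquad(g\in G,\ l\in L).
$$
It suffices to require this for $l\in K$. Indeed, the holomorphic function $l\mapsto(l^{-1})^*f(gl)$ on $L$ is then right $K$-invariant. It is therefore annihilated by $\fr k+i\fr k=\fr l$, and so is constant. Hence
$$
(\Av f)(g)=\int_K(\kappa^{-1})^*f(g\kappa)\,d\kappa,
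$$
with $d\kappa$ the normalized Haar measure, is a continuous projection of $\cO(G)\otimes V_k$ onto $\Omega^k$.

This projection commutes with left translations, and the $\delta_g$ span a dense subspace of $A$. So $\Av'$ makes $P_k$ a retract of the free $A$-module
$$
F_k=(\cO(G)\otimes V_k)'=A\otimes V_k^*.
$$
The action on $P_k$ is given by $\delta_g\cdot\mu=\mu\circ g^*$. Since $d$ commutes with each $g^*$, the maps $d'$ are module morphisms. Augment $P_\bullet$ by $\mu\mapsto\langle\mu,1\rangle$. By Proposition~\ref{poincare}, the maps $h'$ and $1\mapsto\delta_o$ contract the augmented complex. Thus $P_\bullet$ is a projective resolution of $\CC$.

(2)~\emph{Extension of scalars.} The module $B\ptens{A}F_k=B\otimes V_k^*$ is the completion of $F_k$ for the seminorms
$$
\mu\mapsto\sup\{|\langle\mu,f\rangle|:\ f\in\cO(G_0)\otimes V_k,\ \|f(\cdot)\|\le\omega\},\qquad\omega\in W(G_0).
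$$
Its retract $B\ptens{A}P_k$ is therefore the completion of $P_k$ for the seminorms $\mu\mapsto\sup_f|\langle\mu,\Av f\rangle|$, with $f$ as above. For such $f$ we have $|\Av f|\le C\omega$, because $K$ is compact. Conversely, every form $\alpha$ with $|\alpha|\le\omega$ arises as $\Av f$, with $f=f_\alpha$. So $B\ptens{A}P_k$ is the completion of $P_k$ for the seminorms
$$
\|\mu\|_\omega=\sup\{|\langle\mu,\alpha\rangle|:\ \alpha\in\Omega^k,\ |\alpha|\le\omega\},\qquad\omega\in W(G_0).
$$

(3)~\emph{The homotopy extends.} Given $\omega\in W(G_0)$, let $\bar\omega$ be its infimum over the fibres of $G_0\to G_1$. Then $\bar\omega\in W(G_1)$. As $|\alpha|$ is constant on the fibres, $|\alpha|\le\omega$ implies $|\alpha|\le\bar\omega$. Take the weight $\omega'$ that \eqref{growth} provides for $\bar\omega$, and pull it back to $G_0$. Then $\omega'\in W(G_0)$ and
$$
\|h'\mu\|_\omega\le\|\mu\|_{\omega'}\qquad(\mu\in P_k).
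$$
So $h'$ extends continuously to $B\ptens{A}P_\bullet$, and the homotopy identities persist by density. Hence $0\leftarrow\CC\leftarrow B\ptens{A}P_\bullet$ is admissible, and Lemma~\ref{hopf} completes the proof.
\end{proof}

\section{Proof of the proposition on envelopes}\label{s:env}

We use the Nullstellensatz of Amitsur and Procesi \cite[\S\,13.10]{MR}: a finitely generated PI-algebra over $\CC$ has nil Jacobson radical, and its simple modules are finite-dimensional. For a subspace $Y$ of an algebra, $Y^k$ denotes the span of the products of $k$ elements of $Y$.

\begin{lm}\label{banach}
Let $\theta$ be a Lie homomorphism from $\fr g$ to a Banach algebra $D$, and suppose that the subalgebra $U$ generated by $\theta(\fr g)$ is dense.

\emph{(A)} We have $\theta(\fr e)^k=0$ for some $k$.

\emph{(B)} If $D$ is a PI-algebra, then $\theta(\fr n)^k=0$ for some $k$.

\emph{(C)} If every element of $\theta(\fr n)$ is nilpotent, then $D$ is a PI-algebra.
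\end{lm}

\begin{proof}
We start with two observations.

(i) If $(\ad y-\lambda)^mx=0$ with $\lambda\ne0$, then $\theta(x)$ is nilpotent. Indeed, the Leibniz rule gives $(\ad\theta(y)-k\lambda)^{km}\theta(x)^k=0$, and the operator $\ad\theta(y)-k\lambda$ on $D$ is invertible for large $k$.

(ii) Suppose a subalgebra $\fr a\subset\fr g$ has a basis whose images under $\theta$ are nilpotent. By the Poincar\'e--Birkhoff--Witt theorem, $\theta(\fr a)$ generates a finite-dimensional algebra. If $\fr a$ is solvable, then moreover $\theta(\fr a)^k=0$ for some $k$. Indeed, by Lie's theorem $\fr a$ acts on this algebra, through left multiplication, by triangular matrices. Their diagonal entries are linear forms that vanish on the basis.

(A) This follows from (i), (ii) and the definition of $\fr e$.

(B) The algebra $U$ is a finitely generated PI-algebra. Its simple modules are finite-dimensional, so $\theta(\fr n)$ annihilates them. Thus $\theta(\fr n)$ lies in the Jacobson radical of $U$, which is nil. Now apply (ii).

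(C) By (ii), $\theta(\fr n)^k=0$ for some $k$. Since $\fr n$ is an ideal, $I=\theta(\fr n)U=U\theta(\fr n)$ is an ideal of $U$ with $I^k=0$.

Let $\fr s$ be a Levi subalgebra. The eigenvectors in $\fr s$, with non-zero eigenvalue, of the operators $\ad y$, $y\in\fr s$, span an ideal of $\fr s$. This ideal contains all root vectors, so it equals $\fr s$. By (i) and (ii), $\theta(\fr s)$ generates an algebra of some finite dimension $r$.

As $\theta(\fr r)$ is central modulo $I$, the algebra $U/I$ is spanned over its centre by $r$ elements. Hence it satisfies the standard identity $s_{r+1}=0$, which is multilinear and alternating in $r+1$ variables. So $U$, and by continuity $D$, satisfies $(s_{r+1})^k=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{envelopes}]
Let $p$ be a non-zero continuous submultiplicative seminorm on $\cA(G)$, with associated Banach algebra $D$. The map $g\mapsto\delta_g$ is a holomorphic homomorphism from $G$ to the invertible elements of $D$. Its differential $\theta$ satisfies $\delta_{\exp x}=e^{\theta(x)}$. Since $G$ is connected, $\theta(\fr g)$ generates a dense subalgebra of $D$.

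The function $\omega_p(g)=\max\{1,p(\delta_g)\}$ is a weight, and $p\le\|\cdot\|_{\omega_p}$ by \eqref{test}. By Lemma~\ref{banach}(A), $e^{\theta(x)}$ is a polynomial function of $x\in\fr e$. So $\omega_p\in W_{\fr e}(G)$. Conversely, every $\|\cdot\|_\omega$ is continuous and submultiplicative. Hence $\widehat\cA(G)=\cA_{\fr e}(G)$.

If $D$ is a PI-algebra, then Lemma~\ref{banach}(B) gives $\omega_p\in W_{\fr n}(G)$ in the same way. Conversely, let $p=\|\cdot\|_\omega$ with $\omega\in W_{\fr n}(G)$. For $x\in\fr n$, the entire function $z\mapsto e^{z\theta(x)}$ has polynomial growth. By Liouville's theorem, $\theta(x)$ is nilpotent. So $D$ is a PI-algebra by Lemma~\ref{banach}(C). Hence $\widehat\cA(G)^{\mathrm{PI}}=\cA_{\fr n}(G)$.
\end{proof}

\begin{rem}
The argument also recovers the results of \cite{Ar_smhe} and \cite{Ar25} that both envelopes of $U(\fr g)$ are homological epimorphisms when $\fr g$ is solvable. Take $G$ simply connected, so that $U(\fr g)$ and $\cA(G)$ have the same homomorphisms to Banach algebras, and therefore the same envelopes. Here $K$ is trivial and $X=G$. The admissible complex $B\ptens{A}P_\bullet$ is then $B\otimes\bigwedge^\bullet\fr g$, the extension of scalars of the Chevalley--Eilenberg resolution. So Lemma~\ref{hopf} applies to $U(\fr g)\to B$.
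\end{rem}

\end{document}
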